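# A chord formula for the horizontal normal: a short proof of the Cheng–Hwang–Yang regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Hwang and Yang studied nonsingular $C^1$ graphs with continuous prescribed $p$-mean curvature $H$ in the Heisenberg group. They proved that the characteristic curves are $C^2$ with curvature $-H$, and that the horizontal normal $N$ is $C^1$ if $H$ has a continuous derivative along $N$. We give short proofs under the same hypotheses. The main step is an explicit formula expressing $N$ as a quotient of $C^1$ functions. We use only calculus and the classical theorem on differentiable dependence for a scalar ODE.

## 1. The theorems

Identify $\mathbb R^2$ with $\mathbb C$, and let $\Omega$ be a plane domain. For a vector field $V=(V_1,V_2)$ put
$$V^\perp=(V_2,-V_1)=-iV,\qquad \operatorname{rot}V=\partial_xV_2-\partial_yV_1 .$$
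The operators $\operatorname{div}$ and $\operatorname{rot}$ are taken in the sense of distributions. A dot denotes the Euclidean inner product.

Let $N$ be a continuous unit vector field. Locally $N=e^{i\theta}$ with $\theta$ continuous. Put $T=N^\perp$, so that
$$T=-iN,\qquad T^\perp=-N,\qquad \operatorname{rot}T=-\operatorname{div}N .$$
The integral curves of $T$ are the *characteristic curves*, and those of $N$ are the *seed curves*. We write $\partial_T\varphi$ and $\partial_N\varphi$ for the derivatives of a function $\varphi$ along these curves with respect to arc length.

The following three theorems are due to Cheng, Hwang and Yang [1], whose lettering we keep.

**Theorem A.** *Let $N$ be a continuous unit vector field with $\operatorname{div}N=H\in C^0(\Omega)$. Then every characteristic curve $\gamma(\sigma)$ is $C^2$, and $d\theta/d\sigma=-H$ along it.*

For the other two theorems, assume that
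$$u,F\in C^1(\Omega),\quad D=|\nabla u+F|>0,\quad N=\frac{\nabla u+F}{D},\quad \operatorname{div}N=H\in C^0(\Omega), \tag{1}$$
where $u$ is a function and $F$ is a vector field. For $F=(-y,x)$, this says that the graph of $u$ in the Heisenberg group is nonsingular and has $p$-mean curvature $H$.

**Theorem C.** *Assume (1). Characteristic and seed curves are uniquely determined by their initial points. Near each point there are $C^1$ coordinates $(s,t)$ and continuous functions $f,g>0$ such that*
$$\nabla s=fT,\qquad \nabla t=gDN,\qquad \partial_Nf=-Hf,\qquad \partial_Tg=-\frac{\operatorname{rot}F}{D}\,g . \tag{2}$$
*The lines $t=\mathrm{const}$ are characteristic curves and the lines $s=\mathrm{const}$ are seed curves. Moreover,*
$$dx^2+dy^2=\frac{ds^2}{f^2}+\frac{dt^2}{g^2D^2},\qquad \theta_s=-\frac Hf .$$

**Theorem D (main theorem).** *Assume (1), and suppose that $\partial_NH$ exists and is continuous. Then $\theta\in C^1$, and the characteristic and seed curves are $C^2$. Moreover $\partial_TD$ exists and is continuous, and in coordinates as in Theorem C,*
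$$\theta_t=\frac{\operatorname{rot}F-\partial_TD}{gD^2}. \tag{3}$$

## 2. Earlier work and what is new

Pauls [10] treated $H=0$ under the extra assumption $N\in W^{1,1}$. The general statements were proved in [1], and they underlie the study of the singular set in [2].

Galli and Ritoré [5] proved the $C^2$ regularity of characteristic curves for surfaces in contact sub-Riemannian three-manifolds, by localizing the first variation. Galli [4] and Giovannardi and Ritoré [6] extended that method to intrinsically regular Lipschitz surfaces and to sub-Finsler area. These theorems concern regularity along the characteristics. For the regularity across them asserted in Theorem D, the only proof I know in full generality is the original one.

The contribution of this note is a simpler proof, with two new steps.

1. **The chord formula (8) gives $\theta\in C^1$ directly.** In [1, §5], jumps of difference quotients are propagated along characteristics. Three separate arguments by contradiction then show that the quotients are bounded, that they converge, and that their limit is continuous. One identity replaces all of this, with no estimates.

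2. **The single decomposition (4) gives both Theorem A and Theorem C.** For Theorem A, it replaces the Gauss–Green formula on Lipschitz domains and the weak Euler–Lagrange equation by one derivative in one real variable. For Theorem C, it replaces the two uniqueness arguments and the two difference-quotient constructions of [1, §§3–4] by a change of variable.

Several ideas are borrowed.

- From [1] come the calibration viewpoint, the use of characteristic coordinates, the observation that $\theta_s$ is $C^1$ in $t$, and the derivation of (3) from mixed derivatives.
- It is remarked in [1] that for *constant* $H$, Theorem D follows from the explicit parametrization of the characteristics. A similar device is used for $H=0$ in [7]. The chord formula extends this to variable $H$, where the curves are not explicit.
- Comparing a characteristic with its translates is an idea of Dafermos [3] for balance laws.
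- The lemma in Section 5 is essentially a planar case of Hartman's theorem on forms with continuous exterior derivative [8]. We prove it directly.

None of these results is assumed below.

## 3. Tools and a decomposition

Besides the inverse function theorem, we use three textbook facts. Rectangles are open and centred at the origin.

**(P)** A continuous vector field $V$ on a rectangle with $\operatorname{rot}V=0$ is the gradient of a $C^1$ function. (Mollify $V$ and pass to the limit in the potential $\int_0^xV_1(\xi,0)\,d\xi+\int_0^yV_2(x,\eta)\,d\eta$.)

**(L)** If $\varphi(s,t)$ and $\varphi_t$ are continuous on a rectangle, then $\int_0^s\varphi(\xi,t)\,d\xi$ is $C^1$ in $(s,t)$, with $t$-derivative $\int_0^s\varphi_t(\xi,t)\,d\xi$.

**(O)** [9, Ch. V, Theorem 3.1] Let $k(x,w)$ and $k_w$ be continuous near $(0,0)$. Then the solution $W(x,\tau)$ of
$$W_x=k(x,W),\qquad W(0,\tau)=\tau$$
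exists, is unique and is $C^1$ near $(0,0)$. It satisfies $W_\tau=\exp\int_0^xk_w(\xi,W(\xi,\tau))\,d\xi$.

Now let $V$ be a continuous vector field on a rectangle, with $\rho=\operatorname{rot}V$ continuous. Put $G(x,y)=\int_0^y\rho(x,\eta)\,d\eta$. The field $V+(G,0)$ is continuous and its rot vanishes. By (P) there is $w\in C^1$ with $w(0)=0$ and
$$V_1\,dx+V_2\,dy=dw-G\,dx,\qquad w_y=V_2,\qquad G_y=\rho . \tag{4}$$
Although $V$ is only continuous, both $w$ and $G$ have continuous $y$-derivatives.

## 4. Proof of Theorem A

Put the origin at a point of $\gamma$ and apply (4) to $V=T$. Then $w_y=T_2=-N_1$ and $G_y=-H$.

Take an arc $\gamma|_{[\sigma_0,\sigma_1]}$ in the rectangle. For small $|\varepsilon|$, integrate (4) along the translate $\gamma_\varepsilon=\gamma+(0,\varepsilon)$, whose velocity is $T(\gamma)$:
$$\int_{\sigma_0}^{\sigma_1}T(\gamma_\varepsilon)\cdot T(\gamma)\,d\sigma
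=\Big[w(\gamma_\varepsilon)\Big]_{\sigma_0}^{\sigma_1}-\int_{\sigma_0}^{\sigma_1}G(\gamma_\varepsilon)\,T_1(\gamma)\,d\sigma .$$
Since $|T|=1$, the left side is maximal at $\varepsilon=0$. The right side is differentiable in $\varepsilon$, so its derivative at $0$ vanishes. That is,
$$\Big[N_1(\gamma)\Big]_{\sigma_0}^{\sigma_1}=\int_{\sigma_0}^{\sigma_1}H(\gamma)\,T_1(\gamma)\,d\sigma .$$

The hypotheses are invariant under rotations, so the same holds for the component in any other direction. Hence $N\circ\gamma$ is $C^1$, with derivative $HT$. Therefore $\gamma'=-iN(\gamma)$ and $\theta\circ\gamma$ are $C^1$. Finally,
$$HT=(e^{i\theta})'=i\theta'N=-\theta'T,$$
so $\theta'=-H$. ∎

## 5. Proof of Theorem C

**Lemma.** *Let $V$ and $\rho=\operatorname{rot}V$ be continuous, and let $V(p)\ne0$. Near $p$ there are a function $\tau\in C^1$ and a continuous function $\mu>0$ with $\nabla\tau=\mu V$. Along every $C^1$ curve with velocity $\lambda V^\perp$, where $\lambda$ is a scalar function, $\mu$ is differentiable and $\mu'=-\lambda\rho\mu$.*

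*Proof.* Translate and rotate the axes so that $p=0$ and $V_2(0)\neq0$. Take $w$ and $G$ from (4). Since $w_y=V_2$, the pair $(x,w)$ is a $C^1$ coordinate system near $p$. In these coordinates write $G=k(x,w)$. Both $k$ and
$$k_w=G_y/w_y=\rho/V_2$$
are continuous.

Let $W$ be given by (O). Since $W_\tau>0$, the equation $w=W(x,\tau)$ defines $C^1$ coordinates $(x,\tau)$ near $p$. In them, (4) reads
$$V_1\,dx+V_2\,dy=(W_x-k)\,dx+W_\tau\,d\tau=W_\tau\,d\tau .$$
Thus $\nabla\tau=\mu V$, where, in the coordinates $(x,\tau)$,
$$\mu=\frac1{W_\tau}=\exp\Big(-\int_0^x\frac{\rho}{V_2}(\xi,\tau)\,d\xi\Big).$$
Along a curve with velocity $\lambda V^\perp$ we have $\tau'=0$ and $x'=\lambda V_2$. Hence $\mu'=-\lambda\rho\mu$. ∎

Apply the lemma twice.

- Take $V=T$, for which $\rho=-H$, and call the resulting pair $(s,f)$. Seed curves have $\lambda=-1$.
- Take $V=DN=\nabla u+F$, for which $\rho=\operatorname{rot}F$, and call the resulting pair $(t,g)$. Characteristic curves have $\lambda=1/D$.

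This gives (2). A characteristic curve runs along a regular level curve of the $C^1$ function $t$, at unit speed and in a prescribed direction. It is therefore determined by its initial point. The same holds for seed curves, with $s$ in place of $t$.

The gradients of $s$ and $t$ are nonzero and orthogonal, so $(s,t)$ is a local $C^1$ chart. Let $z(s,t)=x+iy$ be its inverse. From $ds=fT\cdot dz$ and $dt=gDN\cdot dz$ we get
$$z_s=aT,\qquad z_t=bN,\qquad\text{where}\quad a=\frac1f,\quad b=\frac1{gD}. \tag{5}$$
This gives the formula for the metric. It also shows that the coordinate lines are characteristic and seed curves, traversed at speeds $a$ and $b$. Consequently
$$\varphi_s=a\,\partial_T\varphi,\qquad \varphi_t=b\,\partial_N\varphi, \tag{6}$$
where in each identity one side exists if and only if the other does. Theorem A now gives $\theta_s=-aH=-H/f$. ∎

## 6. Proof of Theorem D

Take coordinates as in Theorem C. After adding constants to $s$ and $t$, we may work on a coordinate rectangle centred at the given point. By (2) and (6), the derivatives
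$$a_t=abH,\qquad H_t=b\,\partial_NH$$
exist and are continuous.

**Step 1: $\theta$ is $C^1$.** Define
$$\alpha(s,t)=-\int_0^s(aH)(\xi,t)\,d\xi,\qquad E(s,t)=\int_0^s(ae^{i\alpha})(\xi,t)\,d\xi .$$
By (L), $\alpha$ is $C^1$. By (L) again, $E$ is $C^1$.

Since $\theta_s=-aH$, we have $T(s,t)=e^{i\alpha(s,t)}\,T(0,t)$. Integrating $z_s=aT$ gives
$$z(s,t)-z(0,t)=\int_0^s(aT)(\xi,t)\,d\xi=T(0,t)\,E(s,t). \tag{7}$$
Fix any $s_0\ne0$ in the range of $s$. Because $z$ is injective, (7) shows that $E(s_0,t)\ne0$. Dividing, we obtain the **chord formula**
$$\boxed{\;T(s,t)=e^{i\alpha(s,t)}\;\frac{z(s_0,t)-z(0,t)}{E(s_0,t)}\;} \tag{8}$$

Every function on the right is $C^1$. So $T$, $N$ and $\theta$ are $C^1$ in $(s,t)$, and hence in $(x,y)$. The characteristic and seed curves are integral curves of $C^1$ fields, so they are $C^2$.

Geometrically, the curvature determines a characteristic arc up to a rigid motion, and the chord determines the rotation. Both the shape of the arc and its chord depend on $t$ in a $C^1$ way.

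**Step 2: formula (3).** By Step 1, the derivative $(aT)_t=a_tT+a\theta_tN$ exists and is continuous. Applying (L) to the first equality in (7) gives
$$(bN)(s,t)-(bN)(0,t)=\int_0^s(a_tT+a\theta_tN)(\xi,t)\,d\xi .$$
Thus $(bN)_s=a_tT+a\theta_tN$. It follows that $b=|bN|>0$ is differentiable in $s$, with
$$b_s=N\cdot(bN)_s=a\theta_t .$$
By (6), $\partial_Tb=\theta_t$. Since $D=1/(gb)$, this and (2) show that $\partial_TD$ exists and equals
$$\partial_TD=-D\Big(\frac{\partial_Tg}{g}+\frac{\partial_Tb}{b}\Big)=\operatorname{rot}F-gD^2\theta_t .$$
The right side is continuous, and rearranging gives (3). ∎

## 7. Remarks

**1. The auxiliary uniqueness theorems of [1].** The construction of $t$ does not involve $H$, so it also proves Theorem B′ of [1]. The construction of $s$ does not involve $u$, so it proves Theorem B(a) for continuous $H$. Theorem B(b) follows from Theorem A and the Picard–Lindelöf theorem, as noted in [1]. Theorem B(a) also covers certain discontinuous $H$. That case plays no role in Theorems A, C and D, and is not reproved here.

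**2. What the proof uses.** The data $u$ and $F$ enter only through the continuity of $\operatorname{rot}(DN)$. So let $N$ be any continuous unit field for which $H=\operatorname{div}N$ and $\partial_NH$ are continuous. Then $N$ is $C^1$ *if and only if* there is locally a continuous $D>0$ with $\operatorname{rot}(DN)$ continuous. Sufficiency is the proof above. For necessity, take $D=1$.

**3. The hypothesis on $\partial_NH$ cannot be dropped.** Let $F=(-y,x)$, $r=(x^4+y^2)^{1/4}$, and $u=y+\psi$ with $\psi=xr^2$. Homogeneity under $(x,y)\mapsto(\lambda x,\lambda^2y)$ gives
$$\partial_x^j\partial_y^k\psi=O(r^{3-j-2k}).$$
Hence $u\in C^1$, and near the origin $(P,Q)=\nabla u+F$ satisfies $P=O(r^2)$ and $Q=1+O(r)$. In a punctured neighbourhood of the origin,
$$\operatorname{div}N=\frac{Q^2\psi_{xx}-2PQ\,\psi_{xy}+P^2\psi_{yy}}{D^3}=O(r).$$
Since $N$ is bounded, cutting off test functions near the origin shows that (1) holds across it, with $H$ continuous and $H(0)=0$. But $\cot\theta(0,y)=|y|-y$, so $\theta\notin C^1$.
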